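\documentclass[english]{smfart}
\usepackage[francais,english]{babel}
\usepackage{smfthm}
\usepackage{amssymb}
\usepackage{euscript}

\newcommand{\Sh}{{\mathrm{Sh}}}
\newcommand{\rd}{{\mathrm{red}}}
\newcommand{\ev}{{\mathrm{ev}}}
\newcommand{\scr}[1]{\EuScript{#1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\scr{O}}
\newcommand{\W}{\scr{W}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\leg}[2]{\Big(\frac{#1}{#2}\Big)}
\newcommand{\Hom}{\mathop{\mathrm{Hom}}\nolimits}

\title{The Shimura Lifting and the Radius of Overconvergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frontmatter

\begin{abstract}
For an odd prime $p$, we show that Shimura's explicit formula lifts overconvergent cusp forms of half-integral weight, of any slope and in families, to overconvergent cusp forms. For $\Q_p$-valued weights it carries radius $r\leq p/(p+1)$ to radius $\min(r,\frac12(r+\frac1{p+1}))$, and this is optimal. As a consequence, Ramsey's map of reduced eigencurves extends to the eigencurves themselves.
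\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The correspondence of Shimura \cite{shimura} is given by an explicit linear operation on $q$-expansions.
\begin{theo}\label{classical}
Let $\sum a_nq^n$ be a holomorphic cusp form of weight $k+1/2\geq 5/2$, level $4N$ and character $\chi$, and let $t\geq1$ be squarefree. Then
$$\sum_{n\geq1}\Big(\sum_{d\mid n}\chi(d)\leg{(-1)^kt}{d}d^{k-1}a_{tn^2/d^2}\Big)q^n$$
is a holomorphic cusp form of weight $2k$, level $2N$ and character $\chi^2$.
\end{theo}
\noindent The assertion about the level is due to Niwa \cite{niwa} and Cipra \cite{cipra}. See \cite{purkait} for this formulation.

Let $p\nmid N$ be an odd prime. Ramsey constructed the cuspidal eigencurve $\widetilde D$ of half-integral weight and tame level $4N$ in \cite{hieigencurve}. In \cite{ramsey} he interpolated the correspondence by a map $\widetilde D_\rd\to D_\rd$, where $D$ is the cuspidal eigencurve of tame level $2N$. His proof compares Fredholm determinants at classical points. It transfers systems of eigenvalues of finite slope, but it does not see individual forms, infinite slope, or nilpotents. The $p$-adic liftings of Hida \cite{hida} and Park \cite{park} also concern forms of finite slope.

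In this paper we lift the forms themselves, with no condition on the slope. Let $\Sh_t$ be the operation of Theorem \ref{classical}, with $d$ restricted to be prime to $p$. Say that a $p$-adic modular form has radius $r$ if it converges wherever the Hasse invariant has valuation less than $r$, and put
$$\rho=\frac1{p+1},\qquad \varphi(r)=\min\Big(r,\frac{r+\rho}2\Big).$$
For $\Q_p$-valued weights and $0<r\leq p\rho$, we prove that $\Sh_t$ carries cusp forms of radius $r$ to cusp forms of radius $\varphi(r)$. Over an arbitrary affinoid in weight space it is a continuous Hecke-equivariant map of modules of overconvergent families, and it preserves every small radius. It follows that Ramsey's map is the reduction of a map $\widetilde D\to D$. These assertions make up Theorem \ref{main}. In Theorem \ref{sharp} we show that $\varphi(r)$ cannot be increased for any $r$. Like \cite{ramsey}, we do not treat $p=2$.

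The proof starts from Selberg's observation that, for an eigenform $f$, the lift of $\theta f$ is essentially $f^2$ (see \cite{cipraselberg}, and \cite{cohen} for related formulas). Its linear version reduces the problem to the convergence of $\sum q_1^n\,(T_nf)(q_2)$ on a product of two modular curves. On the supersingular locus the Hecke operators act through quaternions, as in \cite{serre} and \cite{howe}. In the period coordinate of Gross and Hopkins \cite{gh} their matrix coefficients assemble into theta series, and our main estimate is a uniform bound for these series on every radius less than $\rho$. The bound on Taylor coefficients behind it is related to the results of \cite{bky} on the sigma function. Optimality rests on a quantitative form of an argument of Buzzard and Calegari \cite{bc}, \cite{calegari}.

\section{Modular forms of integral and half-integral weight}\label{forms}

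Coefficients are taken in $\C_p$, which we identify with $\C$ as a field. We normalize $v(p)=1$ and take logarithms to base $p$. Weight space $\W$ is the disjoint union of open discs $\W^i$ ($i$ modulo $p-1$) with coordinate $T=\kappa(1+p)-1$, and $\W_n$ is the affinoid $v(T)\geq p^{1-n}$. An integer $k$ is identified with the weight $x\mapsto x^k$, and $\tau$ is the Teichm\"uller character. The constants implied by $\ll$ and $\asymp$ may depend on $p$, $t$, the level and the radii. Until Section \ref{optimal} they do \emph{not} depend on the weight.

Let $M$ be even and prime to $p$. Let $H=E_{p-1}$ if $p\geq5$ and $H=2E_2(2z)-E_2(z)$ if $p=3$, so that $H\equiv1\pmod p$ lifts the Hasse invariant. Sections of $\omega^k$ on $X_1(M)$ are measured by means of N\'eron differentials, and we put $v(x)=\min(1,v(H(x)))$. For $k\in\Z$ let $M_k(M)$ be the space of sections of $\omega^k$ on the ordinary locus $v=0$, and let $S_k(M)$ be its cuspidal subspace. We identify forms with their $q$-expansions, and $\|f\|_0$ is the supremum of the $|a_n(f)|$. For $0<r<1$ set
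$$\|f\|_r=\sup_{v(x)<r}|f(x)|\,p^{kv(x)/(p-1)}$$
if $f$ continues analytically to the region $v<r$, and $\|f\|_r=\infty$ otherwise. Thus multiplication by $H$ is an isometry. We write $V_nf=f(q^n)$ and $U_nf=\sum a_{mn}(f)q^m$. The following facts come from the maximum principle, the three circles theorem on the supersingular annuli, and the theory of the canonical subgroup (\cite[Chapter 3]{katz}, \cite[Section 3]{buzzard}).
\begin{itemize}
\item[(N1)] The norms are submultiplicative, and $\log\|f\|_r$ is a nondecreasing convex function of $r$. If $r>0$ is rational and $f$ converges on $v\leq r$, the supremum may be taken over $v(x)=r$.
\item[(N2)] The norms are unchanged by raising the tame level. They are not increased by operators built from isogenies of degree prime to $p$, such as $T_n$ and $V_n$ for $p\nmid n$, or $q\mapsto\zeta q$ with $\zeta^4=1$.
\item[(N3)] For $r\leq\rho$ we have $\|U_pf\|_{pr}\leq p\|f\|_r$ and $\|V_pf\|_r\leq\|f\|_{pr}$.
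\end{itemize}

Let $\theta=\sum_{n\in\Z}q^{n^2}$. Its square is a form of weight one and level $4$ that vanishes only at cusps, also in characteristic $p$. For $4\mid M$, the space $\widetilde S_k(M)$ of $p$-adic cusp forms of weight $k+1/2$ consists of the series $F=\theta f$ where $f$ is a meromorphic section of $\omega^k$ on the ordinary locus and $F^2\in S_{2k+1}(M)$. We put $\|F\|_r=\|F^2\|_r^{1/2}$ if $f$ continues meromorphically to $v<r$, and $\|F\|_r=\infty$ otherwise. Diamond operators act by $\ip dF=\theta\cdot\ip df$. A classical form of character $\chi$ then has eigenvalue $\chi(d)(-1/d)^k$. The extra sign affects neither $\ip{d^2}$ nor any Hecke algebra.

Any $\kappa\in\W(\Q_p)$ has the form $x\mapsto x^k(x^{p-1})^a$ with $k\in\Z$ and $a\in\Z_p$. We put $S_\kappa(M)=S_k(M)H^a$ and $\|fH^a\|_r=\|f\|_r$, and likewise for $M_\kappa$ and $\widetilde S_\kappa$. For $d$ prime to $Mp$, the operator $\kappa(d)\ip d$ is denoted $[d]$. It is compatible with products of forms of integral weight.

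\begin{lemm}\label{katz}
Each of $M_\kappa(M)$, $S_\kappa(M)$ and $\widetilde S_\kappa(M)$ has an orthonormal basis $\{e_m\}$, with attached integers $i_m\geq0$ tending to infinity, such that
$$\Big\|\sum c_me_m\Big\|_r\asymp\sup_m|c_m|p^{ri_m}\qquad(0\leq r<1).$$
Each $e_m$ is a classical form of level $M$ (cuspidal in the last two cases) times a $p$-adic power of $H$. Only that power changes as $\kappa$ varies in $\W^i(\Q_p)$.
\end{lemm}
\begin{proof}
It suffices to treat one large integer $k$ in each class modulo $p-1$. We apply Katz's construction \cite[2.6]{katz} to $\omega^k$ twisted by the appropriate cuspidal divisor. (For $M\leq4$ the curve is a stack whose automorphism groups are $2$-groups, which changes nothing.) It gives $e_m=b_m/H^{i_m}$, where the $b_m$ with $i_m=i$ form a basis of a complement to the multiples of $H$ among the integral sections of weight $k+i(p-1)$, or of all these sections if $i=0$. For rational $r$, the sections on $v\leq r$ are the sums with $|c_m|p^{ri_m}\to0$.

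The upper bound is clear. For the lower bound we may take $r$ rational and the sum convergent on $v\leq r$. Let $i$ be the largest $i_m$ at which the supremum is attained. If $i=0$, use $\|\cdot\|_0$. Otherwise $\sum_{i_m=i}c_mb_m$, scaled to have norm one, is a unit on some supersingular disc. The coefficient of $H^{-i}$ in the Laurent expansion there gives the bound.
\end{proof}

In particular, a bound $\|f\|_r\ll1$ passes to limits for $\|\cdot\|_0$. We regard $S_\kappa(M)\widehat\otimes S_\kappa(M)$ as a space of series in $q_1$ and $q_2$, and put
$$\Big\|\sum c_{mn}e_m\otimes e_n\Big\|_{s_1,s_2}=\sup|c_{mn}|p^{s_1i_m+s_2i_n}.$$

\begin{defi}
Let $L$ be a linear map between such spaces, given for each $\kappa\in\W(\Q_p)$ and continuous for $\|\cdot\|_0$. We say that $L$ has \emph{type} $(r;s)$ if $\|Lf\|_s\ll\|f\|_r$. Type $(r;s_1,s_2)$ is defined in the same way for maps into the tensor square.
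\end{defi}

By Lemma \ref{katz}, $L$ has type $(r;s)$ exactly when its matrix satisfies $|c_{mn}|\ll p^{ri_m-si_n}$, and similarly in two variables. Hence \emph{the types of $L$ form a convex set}, and a type can be tested on the $e_m$. All our operators have matrices that depend continuously on $\kappa$, so a type can also be tested on integer weights. In particular (N2) and (N3) give types for all $\kappa\in\W(\Q_p)$.

For $F\in\widetilde S_\kappa(4N)$ and squarefree $t\geq1$ define
\begin{equation}\label{defsh}
\Sh_tF=\sum_{(d,2Np)=1}\ \sum_{m\geq1}\leg td d^{-1}a_{tm^2}([d]F)\,q^{dm}.
\end{equation}
The Hecke operators on $\widetilde S_\kappa(4N)$ are the $U_{\ell^2}$ for primes $\ell\mid 2Np$ and, for the other primes, the $T_{\ell^2}$ given by
$$a_n(T_{\ell^2}F)=a_{\ell^2n}(F)+\leg n\ell\ell^{-1}a_n([\ell]F)+\ell^{-1}a_{n/\ell^2}([\ell^2]F).$$

\begin{lemm}\label{padic}
The map $\Sh_t$ sends $\widetilde S_\kappa(4N)$ to $S_{\kappa^2}(2N)$ and does not increase $\|\cdot\|_0$. It intertwines $T_{\ell^2}$, $U_{\ell^2}$, $\ip{d^2}$ with $T_\ell$, $U_\ell$, $\ip d$. If $\Sh_tF=0$ for all $t$, then $F=0$.
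\end{lemm}
\begin{proof}
The bound is clear, so for the first assertion we may take $F=bH^a$ with $b$ classical. Choose integers $a_j\to+\infty$ converging to $a$ in $\Z_p$. Let $g_j$ be the lift of $bH^{a_j}$ given by Theorem \ref{classical}, applied to each character separately. The terms with $p\mid d$ tend to zero uniformly, so $g_jH^{2(a-a_j)}\to\Sh_tF$. This also gives the assertion about diamond operators.

Write $T_n$ in the usual way as a polynomial in the $T_\ell$, $U_\ell$, $[\ell]$, and let $\widetilde T_n$ be the same polynomial in the $T_{\ell^2}$, $U_{\ell^2}$, $[\ell^2]$. Shimura's formal computation of the Euler product \cite[Section 1]{shimura} gives $a_n(\Sh_tF)=a_t(\widetilde T_nF)$, from which Hecke equivariance follows (see also \cite{purkait}). Finally, suppose that $\Sh_tF=0$. Then $a_t(\widetilde T_nF)=0$ for all $n$. This holds for every squarefree $t$, and we must pass to the components $F_\chi$ of $F$ under the diamond operators. We therefore understand the last assertion, here and in Theorem \ref{main}, for $F$ with a tame character. For such $F$, M\"obius inversion in (\ref{defsh}) recovers every $a_{tm^2}(F)$.
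\end{proof}

\noindent Equivalently, the maps $\Sh_t\circ\ip d$, for all $t$ and $d$, are jointly injective on $\widetilde S_\kappa(4N)$. This is the form in which we use the last assertion.

\section{Some theta series}\label{thetas}

In this section and the next, $M\geq5$ is even and prime to $p$. Let $\s=(E_\s,P_\s)$ be a supersingular point of $X_1(M)$ over $\overline{\mathbb F}_p$, and let $W=W(\overline{\mathbb F}_p)$. On the residue disc of $\s$, the Gauss--Manin connection identifies $H^1_{\mathrm{dR}}$ with the constant bundle $H^1_{\mathrm{cris}}(E_\s/W)\otimes\C_p$, compatibly with cup products and isogenies \cite{bo}. The position of the Hodge line was computed by Gross and Hopkins \cite[Sections 21--25]{gh}.

\begin{theo}\label{period}
There are a coordinate $u$ on the residue disc of $\s$, with $\min(1,v(u))=v(x)$, and a basis $\e_0,\e_1$ of $H^1_{\mathrm{cris}}(E_\s/W)$, with $\ip{\e_0,\e_1}=1$, such that $\phi_0(u)\e_0+\phi_1(u)\e_1$ is a N\'eron differential at every point. Here $\phi_0=\lim\beta_{2n}$ and $\phi_1=\lim\beta_{2n+1}$, where $\beta_0=1$, $\beta_1=u$ and
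$$\beta_{2n}=\beta_{2n-2}+p^{-1}u^{p^{2n-1}}\beta_{2n-1},\qquad
\beta_{2n+1}=\beta_{2n-1}+u^{p^{2n}}\beta_{2n}.$$
\end{theo}

For $v(u)>\rho$, induction gives $|\phi_0-1|<1$ and $|\phi_1/u-1|<1$. Hence $w=\phi_1/\phi_0$ is a coordinate on the disc $v(u)>\rho$ with $v(w)=v(u)$, and
$$\omega_\s=\e_0+w\e_1$$
is a N\'eron differential there. For a homomorphism $\gamma:E_\s\to E_{\s'}$ write
\begin{equation}\label{matrix}
\gamma^*\e_0'=a\e_0+b\e_1,\qquad\gamma^*\e_1'=c\e_0+d\e_1.
\end{equation}
The entries lie in $W$ and are linear in $\gamma$, and $ad-bc=\deg\gamma$. We have $p\mid b$, because $\gamma^*$ preserves the Hodge line modulo $p$. Modulo $p$, the entries $a$ and $d$ give the effect of $\gamma$ and of its dual on differentials. As the curves are supersingular, $a$ and $d$ are units if $p\nmid\deg\gamma$, and are both divisible by $p$ otherwise.

We use $w$ to estimate derivatives of modular forms. Let $M'$ be a multiple of $M^2$ prime to $p$, and let $Y$ be the connected open modular curve of level $\Gamma(M')\cap\Gamma_0(p)$. Let $\scr A_0$ be the ring of regular functions on the variety of triples $(x,\omega,\eta)$, where $x\in Y$, $\omega$ is a differential on $E_x$, and $\eta\in H^1_{\mathrm{dR}}(E_x)$ satisfies $\ip{\omega,\eta}=1$. Evaluation on the Tate curve embeds $\scr A_0$ in the ring of $q$-series, as the weakly holomorphic quasimodular forms. Under this embedding, $\partial=q\,d/dq$ is the vector field characterized by $\nabla_\partial\omega=\eta$ and $\nabla_\partial\eta=0$ \cite[Appendix 1]{katz}. Since $\theta^2$ and $V_p\theta^2$ are units, the ring of $q$-series $\scr A=\scr A_0[\theta,V_p\theta]$ is finite \'etale over $\scr A_0$ and stable under $\partial$.

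\begin{lemm}\label{derivatives}
Let $x\in Y$ be a point whose subgroup of order $p$ is canonical, with $\rho<v(x)=\sigma<p\rho$. There is a $\C_p$-algebra map $\ev_x:\scr A\to\C_p$ with the following properties. If $h$ is a modular form of integral weight, then $|\ev_x(h)|=|h(x)|$. If $g$ is $\theta$ times a weakly holomorphic form of integral weight on $\Gamma(M')$, then
$$|\ev_x(\partial^jg)|\ll|j!|\,p^{j\sigma},\qquad
|\ev_x(\partial^jV_pg)|\ll|j!|\,p^{j(2\sigma+\rho-1)},$$
with constants that depend on $g$ but not on $x$ or $j$.
\end{lemm}
\begin{proof}
Let $x$ lie over the disc of $\s$ and put $w_0=w(x)$. For $v(y)>\sigma$ let $x(y)$ be the point with coordinate $w_0/(1-y/w_0)$, again with its canonical subgroup, and put
$$\omega(y)=(1-y/w_0)\e_0+w_0\e_1,\qquad\eta=-\e_0/w_0.$$
Then $\omega(y)$ is a N\'eron differential at $x(y)$, $\ip{\omega(y),\eta}=1$, and $d\omega/dy=\eta$. So $(x(y),\omega(y),\eta)$ is an integral curve of $\partial$. Restriction to it is a map $\scr A_0\to\C_p[[y]]$, $h\mapsto h(y)$, that takes $\partial$ to $d/dy$. Extend this map to $\scr A$ and put $\ev_x(h)=h(0)$.

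A weakly holomorphic form on $\Gamma(M')$ is bounded on the supersingular discs, so it gives a bounded function on the disc $v(y)>\sigma$. The function $\theta^2(y)$ has constant absolute value there. As $p$ is odd, its square root converges on the same disc. Cauchy's inequality for $g(y)$ is the first estimate.

For the second, let $E'$ be the quotient of $E_{x(y)}$ by its canonical subgroup and let $\pi:E'\to E_{x(y)}$ be the dual isogeny. For a form $h$ of weight $k$ on $\Gamma(M')$ we have $(V_ph)(y)=h(E',\pi^*\omega(y))$, with a suitable level structure on $E'$. The curve $E'$ has $v(E')=1-\sigma>\rho$, and $\pi$ reduces to a fixed isogeny $E_{\s'}\to E_\s$ of degree $p$. In its matrix (\ref{matrix}), the entries $a,b,d$ are divisible by $p$, and so $c$ is a unit. We find $\pi^*\omega(y)=\lambda\e_0'+\mu\e_1'$, where
$$\lambda=cw_0+a(1-y/w_0),\qquad\mu=dw_0+b(1-y/w_0).$$
Writing $h=h_{\s'}(w')\,\omega_{\s'}^k$ on the disc $v(w')>\rho$, we get
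$$(V_ph)(y)=\lambda^{-k}h_{\s'}(\mu/\lambda).$$
Note that $\sigma+\rho<1$. On the larger disc $v(y)>2\sigma+\rho-1$ we therefore have $v(1-y/w_0)>\sigma+\rho-1$, whence $v(\lambda)=\sigma$ and $v(\mu/\lambda)>\rho$. So $(V_ph)(y)$ converges and is bounded on the larger disc. For $h=\theta^2$ it has constant absolute value there, so its square root converges as well. Apply Cauchy's inequality to $(V_pg)(y)$.
\end{proof}

For supersingular points $\s$ and $\s'$ let
$$L_{\s,\s'}=\{\gamma\in\Hom(E_\s,E_{\s'})\ |\ \gamma(P_\s)=P_{\s'}\}.$$
For $\xi\in\C_p$ with $\rho\leq v(\xi)\leq p\rho$, consider the linear forms $\Lambda_1=a+c\xi$ and $\Lambda_2=d+b/\xi$ in $\gamma$. They are congruent to $a$ and $d$ modulo $p^\rho$. For $\alpha,\beta\in\Z$ we may thus define
$$\Theta_{\alpha,\beta}=\Theta_{\alpha,\beta}^{\s,\s'}(\xi)=\sum_{\gamma\in L_{\s,\s'},\ p\nmid\deg\gamma}\Lambda_1^\alpha\Lambda_2^\beta\,q^{\deg\gamma}.$$

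\begin{prop}\label{theta}
The series $\Theta_{\alpha,\beta}$ lies in $M_{\alpha+\beta+2}(M^2)$. For $s<\rho$ we have $\|\Theta_{\alpha,\beta}\|_s\ll1$, uniformly in $\alpha$, $\beta$ and $\xi$.
\end{prop}
\begin{proof}
Suppose first that $\alpha,\beta\geq0$, and put $n=\alpha+\beta$. Let $\Theta^*$ be the same sum without the condition $p\nmid\deg\gamma$. The Laplacian $\partial_a\partial_d-\partial_b\partial_c$ of the degree form kills every polynomial in $\Lambda_1$ and $\Lambda_2$. The lattice $\Hom(E_\s,E_{\s'})$ has level $p$ and square discriminant, and $L_{\s,\s'}$ is a union of classes modulo $M$. Hence $\Theta^*$ is a classical form of weight $n+2$ on $\Gamma_1(M^2)\cap\Gamma_0(p)$ \cite[Section 2]{shimura}.

Choose orthogonal homomorphisms $\gamma_1,\dots,\gamma_4$ spanning a sublattice of index prime to $p$. Over $\Z_p$ the degree is, up to a unit, the norm form of the maximal order in the quaternion division algebra. So the degrees $d_1,\dots,d_4$ may be assumed to have valuations $0,0,1,1$. Write $\gamma=\sum x_l\gamma_l$. Since $\Lambda_1$ and $\Lambda_2$ have valuation at least $\rho$ at $\gamma_3$ and $\gamma_4$, the coefficient of $\prod x_l^{m_l}$ in $\Lambda_1^\alpha\Lambda_2^\beta$ has absolute value at most $p^{-\rho(m_3+m_4)}$.

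Split $L_{\s,\s'}$ into finitely many cosets of $\bigoplus M\Z\gamma_l$. On each coset, this monomial contributes to $\Theta^*$ its coefficient times $\prod_l\vartheta_l^{(m_l)}$, where
$$\vartheta_l^{(m)}=\sum_{x\in z_l+M\Z}x^mq^{d_lx^2}=d_l^{-j}\,\partial^j\vartheta_l^{(m-2j)},\qquad j=\lfloor m/2\rfloor,$$
and $z_l\in\Z_{(p)}$ depends on the coset. The finitely many series $\vartheta_l^{(0)}$ and $\vartheta_l^{(1)}$ are unary theta series. For a suitable $M'$, they have the form $g$ of Lemma \ref{derivatives} when $l=1,2$, and the form $V_pg$ when $l=3,4$. At a point $x$ as in that lemma, both
$$|\ev_x\vartheta_l^{(m)}|\quad(l=1,2)\qquad\mbox{and}\qquad p^{-\rho m}|\ev_x\vartheta_l^{(m)}|\quad(l=3,4)$$
are therefore $\ll|j!|\,p^{j(2\sigma-\rho)}$. As $|j!|\ll(j+1)p^{-j/(p-1)}$ and $\frac12(\rho+\frac1{p-1})=\frac{p\rho}{p-1}$, we obtain
$$|\Theta^*(x)|\ll(n+1)^4p^{n(\sigma-p\rho/(p-1))}.$$
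By (N1) this says that $\|\Theta^*\|_\sigma\ll(n+1)^4p^{n(\sigma-\rho)p/(p-1)}$. Now $\Theta_{\alpha,\beta}=(1-V_pU_p)\Theta^*$. Taking $\sigma$ close to $\rho$ and using (N3), we find for every $\epsilon>0$ that
\begin{equation}\label{subexp}
\|\Theta_{\alpha,\beta}\|_\rho\ll_\epsilon p^{\epsilon(\alpha+\beta)}\qquad(\alpha,\beta\geq0).
\end{equation}

We remove the growth by interpolation. Choose a positive multiple $Q$ of $p-1$ such that $a^Q\equiv d^Q\equiv1\pmod p$ whenever $p\nmid\deg\gamma$, and put $J=H^{Q/(p-1)}$. For fixed $0\leq\alpha_0,\beta_0<Q$ and $i,j\geq0$ let
$$G_{ij}=\sum_{p\nmid\deg\gamma}\Lambda_1^{\alpha_0}\Lambda_2^{\beta_0}(\Lambda_1^Q/J-1)^i(\Lambda_2^Q/J-1)^jq^{\deg\gamma}.$$
Clearly $\|G_{ij}\|_0\leq p^{-\rho(i+j)}$. Expanding the binomials and using (\ref{subexp}), we see that $G_{ij}$ is a form of weight $\alpha_0+\beta_0+2$ with $\|G_{ij}\|_\rho\ll_\epsilon p^{\epsilon Q(i+j)}$. Given $s<\rho$, convexity and a small enough $\epsilon$ yield $\|G_{ij}\|_s\ll1$. For all $A,B\in\Z$ we have
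$$\Theta_{\alpha_0+QA,\,\beta_0+QB}=J^{A+B}\sum_{i,j\geq0}\binom Ai\binom BjG_{ij},$$
with convergence for $\|\cdot\|_0$. The proposition follows.
\end{proof}

\section{The generating series of the Hecke operators}\label{comult}

For $f\in S_\kappa(M)$ define
\begin{equation}\label{defdelta}
\Delta f=\sum_{n\geq1}q_1^n\,(T_nf)(q_2)=\sum_{(d,Mp)=1}\ \sum_{m,n\geq1}d^{-1}a_{mn}([d]f)\,q_1^{dm}q_2^{dn},
\end{equation}
where $T_\ell$ means $U_\ell$ for $\ell\mid Mp$. This series is symmetric in $q_1$ and $q_2$, and $\Delta g=g\otimes g$ for a normalized eigenform $g$. Let $\Delta^\circ f$ be the part of the first sum with $p\nmid n$. Since $T_{pn}=U_pT_n=T_nU_p$,
\begin{equation}\label{recursion}
\Delta=\Delta^\circ+(V_p\otimes U_p)\Delta=\Delta^\circ+(V_p\otimes1)\Delta U_p.
\end{equation}

\begin{lemm}\label{start}
The maps $\Delta$ and $\Delta^\circ$ take values in $S_\kappa(M)\widehat\otimes S_\kappa(M)$, and have type $(r;0,r)$ for $0\leq r<p\rho$.
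\end{lemm}
\begin{proof}
For a classical cusp form of level $M$, consider the analogue of (\ref{defdelta}) made with the classical Hecke operators. It is symmetric, and its coefficients in $q_1$ lie in the finite-dimensional space of cusp forms. It therefore lies in the tensor square of that space. A passage to the limit as in Lemma \ref{padic} gives the first assertion for $\Delta$, and hence for $\Delta^\circ=((1-V_pU_p)\otimes1)\Delta$.

We have $\|\Delta f\|_{0,r}\asymp\sup_n\|T_nf\|_r$, so by (N2) it remains to bound the powers of $U_p$ for $r>0$. Choose $r<r'\leq\min(pr,p\rho)$. Let $\|f\|_r\leq1$ and $x_j=\log\|U_p^jf\|_r$. Then $\|U_p^{j+1}f\|_0\leq1$, and $\log\|U_p^{j+1}f\|_{r'}\leq1+x_j$ by (N3). Convexity gives $x_{j+1}\leq(r/r')(1+x_j)$, so $x_j\leq r/(r'-r)$ for all $j$.
\end{proof}

\begin{prop}\label{depleted}
If $s<\rho<r<p\rho$ and $r$ is rational, then $\Delta^\circ$ has type $(r;s,r)$.
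\end{prop}
\begin{proof}
We may take the weight to be an integer $k$ and $f$ to be a basis vector, so that $f$ converges on $v<1$. For a form $h$ of weight $k$, let $h_\s(w)=\sum_ih_{\s,i}w^i$ be the Laurent expansion of $h/\omega_\s^k$ on the circle $v(w)=r$.

Let $p\nmid n$. Then $T_nf$ is $1/n$ times the sum of the pullbacks of $f$ along the isogenies of degree $n$ that are injective on the level structure. Over the disc of $\s$, these are the lifts of the $\gamma\in L_{\s,\s'}$ of degree $n$, for all $\s'$. By (\ref{matrix}), such a lift takes the point $w$ to the point $\xi$ of the disc of $\s'$ determined by $w=(b+d\xi)/(a+c\xi)$, and it pulls $\omega_{\s'}$ back to $(a+c\xi)\omega_\s$. We compute $(T_nf)_{\s,i}$ as a residue and change variables, using $dw=n(a+c\xi)^{-2}d\xi$. The result is that $(T_nf)_{\s,i}$ is the constant term, on the circle $v(\xi)=r$, of
$$\sum_{\s'}\ \sum_{\gamma\in L_{\s,\s'},\ \deg\gamma=n}f_{\s'}(\xi)\,\xi^{-i}(a+c\xi)^{k-1+i}(d+b/\xi)^{-1-i}.$$

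Fix $\xi_0$ of valuation $r$ and put $\lambda(h)=h_{\s,i}\,\xi_0^i$. A constant term is the limit of the averages over the points $\zeta\xi_0$ with $\zeta^m=1$, as $m\to\infty$ with $p\nmid m$. The convergence is uniform in $\gamma$, because the summands are uniformly bounded on an annulus around the circle. Thus
$$\sum_{p\nmid n}\lambda(T_nf)q^n=\lim_m\frac1m\sum_{\zeta^m=1}\sum_{\s'}\zeta^{-i}f_{\s'}(\zeta\xi_0)\,\Theta^{\s,\s'}_{k-1+i,\,-1-i}(\zeta\xi_0)$$
for $\|\cdot\|_0$. By Proposition \ref{theta}, the norm $\|\cdot\|_s$ of this form is $\ll p^{-kr/(p-1)}\|f\|_r$, uniformly in $\s$ and $i$.

Now write $\Delta^\circ f=\sum_me_m\otimes h_m$. By Lemma \ref{start} the $h_m$ are bounded on a radius larger than $r$. They tend to zero for $\|\cdot\|_0$, hence also for $\|\cdot\|_r$. The form just estimated is therefore $\sum_m\lambda(h_m)e_m$, and Lemma \ref{katz} gives
$$|\lambda(h_m)|p^{si_m}\ll p^{-kr/(p-1)}\|f\|_r.$$
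By (N1), the supremum of $|\lambda(h_m)|$ over $\s$ and $i$ is $p^{-kr/(p-1)}\|h_m\|_r$. So $\|h_m\|_r\,p^{si_m}\ll\|f\|_r$, as required.
\end{proof}

\begin{theo}\label{delta}
The map $\Delta$ has type $(r;s,r)$ if $\rho<r<p\rho$ is rational and $s<r/p$. It has type $(r;s,s)$ if $0<r\leq p\rho$ and $s<\varphi(r)$.
\end{theo}
\begin{proof}
Fix a rational $r\in(\rho,p\rho)$, and suppose that $\Delta$ has type $(r;s,r)$ with $s\leq r/p$. By symmetry it has type $(r;r,s)$, and by convexity it has type $(r;r+s-r/p,r/p)$. By (N3), $(V_p\otimes U_p)\Delta$ then has type $(r;s',r)$, where
$$s'=(r+s-r/p)/p\leq r/p<\rho.$$
So has $\Delta^\circ$ by Proposition \ref{depleted}, and hence so has $\Delta$ by (\ref{recursion}). Since $r/p-s'=(r/p-s)/p$, the first assertion follows by iteration from Lemma \ref{start}.

Next let $s<\rho$, and choose a rational $r'$ with $\max(ps,\rho)<r'<p\rho$. Then $U_p$ has type $(r;r')$ and $\Delta$ has type $(r';r',s)$. Thus $(V_p\otimes1)\Delta U_p$ has type $(r;s,s)$. By Proposition \ref{depleted} and (\ref{recursion}), the same is true of $\Delta$.

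The closure of the set of types of $\Delta$ thus contains $(0;0,0)$, $(\rho;\rho,\rho)$ and $(p\rho;\rho,p\rho)$. It is symmetric and convex, so it contains $(p\rho;\frac12,\frac12)$, and then $(r;\varphi(r),\varphi(r))$ for all $0\leq r\leq p\rho$. Given $s<\varphi(r)$, choose $r_0<r$ with $s<\varphi(r_0)$. Any type close enough to $(r_0;\varphi(r_0),\varphi(r_0))$ implies type $(r;s,s)$.
\end{proof}

\begin{coro}\label{eigenbound}
Let $s<\rho$. The normalized overconvergent eigenforms $g\in S_\kappa(M)$ of finite slope satisfy $\|g\|_s\ll1$, uniformly in the slope and in $\kappa\in\W(\Q_p)$.
\end{coro}
\begin{proof}
By (N3), $\|g\|_r$ is finite for $r\leq p\rho$. For rational $r$ close to $p\rho$ the theorem gives $\|g\|_s\|g\|_r\asymp\|\Delta g\|_{s,r}\ll\|g\|_r$.
\end{proof}

\section{Overconvergence of the Shimura lifting}\label{lifting}

Fix $N$ prime to $p$ and a squarefree $t\geq1$. Let $t_0$ be the prime-to-$p$ part of $t$, and put $M=16Nt_0$. Let $\psi$ be the weight $\tau^{(p-1)/2}$ if $p\mid t$, and the trivial weight otherwise. For $c=2,4$ define
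$$\delta_c\Big(\sum b_{mn}q_1^mq_2^n\Big)=\sum_{m\equiv n\ (\mathrm{mod}\ c)}b_{mn}q^{m+n}.$$
Thus $\delta_c(f\otimes g)$ is the average of $f(\zeta q)g(\zeta^{-1}q)$ over $\zeta^c=1$. By (N1) and (N2), $\|\delta_c\Phi\|_s\ll\|\Phi\|_{s,s}$. The next lemma is the linear form of Selberg's identity.

\begin{lemm}\label{selberg}
Each $F\in\widetilde S_\kappa(4N)$ can be written as $F=f_1\theta(tz)+f_2\theta(4tz)$, with $f_i\in S_{\kappa\psi}(M)$ and $\|f_i\|_r\ll\|F\|_r$ for $r<p\rho$. For any such expression,
\begin{equation}\label{identity}
V_2\Sh_tF=\delta_2\Delta U_tf_1+\delta_4\Delta U_tf_2.
\end{equation}
\end{lemm}
\begin{proof}
Let $\vartheta$ be $\theta(t_0z)$ or $\theta(4t_0z)$. Then $\vartheta/\theta$ is a modular function of level $M$ and character $(t_0/\cdot)$, with zeros and poles only at cusps. To treat the case $p\mid t$, consider $h=\vartheta^{2p}/(H\cdot V_p\vartheta^2)$. This is an analytic function on $v<p\rho$, since the orders at the cusps cancel, and $\|h-1\|_0\leq1/p$. On the supersingular annuli $|\vartheta^2|=1$ and $|V_p\vartheta^2|=p^{v}=|H|^{-1}$, so $|h|=1$. By (N1), $\|h-1\|_r<1$ for $r<p\rho$. Hence $h^{1/2}$ converges on $v<p\rho$, and
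$$V_p\vartheta/\theta=(\vartheta/\theta)\,\vartheta^{p-1}h^{-1/2}H^{-1/2}.$$
This has weight $\tau^{(p-1)/2}$ and tame character $((-1)^{(p-1)/2}t_0/\cdot)$. By quadratic reciprocity, $[d]$ acts on $\theta(tz)/\theta$ and $\theta(4tz)/\theta$ by $(t/d)$, whether or not $p\mid t$.

The form $\theta(z)$ vanishes at the cusps whose denominator is exactly divisible by $2$, and $\theta(4z)$ at those whose denominator is exactly divisible by $8$. So $\theta(t_0z)$ and $\theta(4t_0z)$ have no common zero. Choose a regular function $g$ on the affine curve $H\neq0$ in $X_1(M)$ such that $g$ vanishes to high order at the zeros of the first, and $1-g$ at those of the second. Then $f_1=gF/\theta(tz)$ and $f_2=(1-g)F/\theta(4tz)$ have the required properties.

For $d$ prime to $Mp$ we now have $(t/d)[d]F=([d]f_1)\theta(tz)+([d]f_2)\theta(4tz)$, and so
$$\leg td a_{tm^2}([d]F)=\sum_{j\in\Z}a_{(m-j)(m+j)}([d]U_tf_1)+\sum_{j\in\Z}a_{(m-2j)(m+2j)}([d]U_tf_2).$$
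The contributing pairs of factors are the pairs of positive integers with sum $2m$ that are congruent modulo $2$ in the first sum, and modulo $4$ in the second. As $d$ is odd, comparison of (\ref{defsh}) with (\ref{defdelta}) gives (\ref{identity}).
\end{proof}

\begin{prop}\label{radius}
If $0<r\leq p\rho$ and $s<\varphi(r)$, then $\Sh_t$ has type $(r;s)$.
\end{prop}
\begin{proof}
We may assume $r<p\rho$. The operator $U_t$ has type $(r;r)$ by (N2) and (N3). Apply $U_2$ to (\ref{identity}) and use Theorem \ref{delta}. The resulting bound holds in level $2N$ by Lemma \ref{padic} and (N2).
\end{proof}

We turn to families. For $\kappa\in\W^i$ let $\mathbf E_\kappa$ be the $p$-deprived Eisenstein series of weight $\kappa\tau^{-i}$ with constant term $1$. It lies in $1+T\Z_p[[T]][[q]]$. For an integer $k\geq1$, the series $\mathbf E_k$ is a classical form of weight $k$, level $p$ and character $\tau^{-k}$. Moreover $\mathbf E_\kappa/V_p\mathbf E_\kappa$ is analytic on $\{v\leq r\}\times\W_1$ for some $r>0$ (see \cite{coleman} and \cite[Section 7]{eigenvarieties}).

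\begin{lemm}\label{eisenstein}
There is a $\rho_0\in(0,\rho)$ such that $|\mathbf E_k(x)|=p^{-kv(x)/(p-1)}$ for all $k\geq1$ and $v(x)\leq\rho_0$.
\end{lemm}
\begin{proof}
The inequality $|\mathbf E_\kappa/V_p\mathbf E_\kappa-1|<1$ holds on $\{v=0\}\times\W_1$, hence on $\{v\leq\rho_0\}\times\W_1$ for some $\rho_0<\rho$. Also $|V_pH|=|H|$ there. So for $v(x)\leq\rho_0$, the function $\mathbf E_k^{p-1}/H^k$ has the same absolute value at $x$ and at its quotient by the canonical subgroup. That absolute value is $1$ near the ordinary locus, and $x$ is an iterated quotient of points of valuation $v(x)/p^j$ for every $j$.
\end{proof}

Fix an integer $i\geq1$ and an affinoid $X\subseteq\W^i\cap\W_n$. In \cite{hieigencurve}, a family over $X$ is $\theta\mathbf E_\kappa$ times a family of functions of character $\tau^i$ at $p$ on the region $v\leq r$. By Lemma \ref{eisenstein}, for rational $r\leq\rho_0$ the module $\widetilde S_X(4N,r)$ of cuspidal families therefore consists of the series
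$$(\mathbf E_\kappa/\mathbf E_i)\sum c_me_m,\qquad c_m\in\OO(X),\quad |c_m|p^{ri_m}\to0,$$
where $\{e_m\}$ is the basis of $\widetilde S_i(4N)$. The modules $S_X(2N,r)$ of \cite{eigenvarieties} have the same description in integral weight. The eigencurves are built from these modules with $r=r_n$, for any sufficiently small sequence $r_n>0$. We take $r_n\leq(p-1)p^{-n}\rho_0$. The squaring map $\mathbf 2:\W^i\to\W^{2i}$ is an isomorphism, by which we identify $\OO(X)$ and $\OO(\mathbf 2X)$.

\begin{prop}\label{families}
For rational $0\leq s<r\leq r_n$, formula (\ref{defsh}) defines a continuous $\OO(X)$-linear map $\Sh_t:\widetilde S_X(4N,r)\to S_{\mathbf 2X}(2N,s)$.
\end{prop}
\begin{proof}
We pass from integer weights to the whole disc, as is done for the Eisenstein family in \cite{akw}. Write
$$(\mathbf E_{2i}/\mathbf E_{\kappa^2})\,\Sh_t(e_m\mathbf E_\kappa/\mathbf E_i)=\sum_{j\geq0}T^jg_j,\qquad g_j\in\OO_{\C_p}[[q]].$$
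This series lies in $S_{2i}(2N)$ at the positive integer weights in $\W^i$, by Lemma \ref{padic}, and hence for all $T\in p\Z_p$. Taking difference quotients at $T=0$ shows that each $g_j$ lies in $S_{2i}(2N)$. The matrix entries $c_{ml}(T)$ of our map thus lie in $\OO_{\C_p}[[T]]$.

Put $\epsilon=(p-1)p^{-n}$. We claim that if $c\in\OO_{\C_p}[[T]]$ has valuation at least $A$ on $p\Z_p$, then it has valuation at least $\epsilon A$ on $\W_n$. Indeed, repeated division gives $c=\sum_jb_j\prod_{0\leq l<j}(T-pl)$ with $b_j$ integral. The Mahler coefficients of $c(px)$ are $b_jp^jj!$, so
$$v(b_j)\geq\max\Big(0,A-\frac{jp}{p-1}\Big)\geq\epsilon\Big(A-\frac{jp}{p-1}\Big)=\epsilon A-jp^{1-n}.$$
The $j$-th product has valuation at least $jp^{1-n}$ on $\W_n$, which proves the claim.

Choose $s<s'<r$. As $r/\epsilon\leq\rho_0$, Proposition \ref{radius} and Lemma \ref{eisenstein} give $v(c_{ml}(T))\geq(s'i_l-ri_m)/\epsilon-O(1)$ on $p\Z_p$. By the claim, $|c_{ml}|\ll p^{ri_m-s'i_l}$ on $X$. The proposition follows.
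\end{proof}

We can now state and prove our main theorem.

\begin{theo}\label{main}
Let $p$ be an odd prime, let $N$ be prime to $p$, and let $t\geq1$ be squarefree.
\begin{enumerate}
\item Let $0<r\leq p/(p+1)$ and $0\leq s<\min(r,\frac12(r+\frac1{p+1}))$. There is a constant $C$ such that, for all $\kappa\in\W(\Q_p)$ and $F\in\widetilde S_\kappa(4N)$, the form $\Sh_tF\in S_{\kappa^2}(2N)$ satisfies
$$\|\Sh_tF\|_s\leq C\|F\|_r.$$
\item For every affinoid $X\subseteq\W^i\cap\W_n$ and all rational $0\leq s<r\leq r_n$, the map $\Sh_t:\widetilde S_X(4N,r)\to S_{\mathbf 2X}(2N,s)$ is continuous and intertwines $T_{\ell^2}$, $U_{\ell^2}$, $\ip{d^2}$ with $T_\ell$, $U_\ell$, $\ip d$. The maps $\Sh_t\circ\ip d$, for all $t$ and $d$, are jointly injective.
\item There is a unique map $\Sh:\widetilde D\to D$ of rigid spaces over $\Q_p$ that covers $\mathbf 2:\W\to\W$ and pulls $T_\ell$, $U_\ell$, $\ip d$ back to $T_{\ell^2}$, $U_{\ell^2}$, $\ip{d^2}$. Its reduction is the map of \cite{ramsey}. Over a field containing the values of a tame character $\chi$, it is a closed immersion on the part of $\widetilde D$ with character $\chi$ lying over $\W^i$.
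\end{enumerate}
\end{theo}
\begin{proof}
Part (1) is Proposition \ref{radius}. In (2), continuity is Proposition \ref{families}. Equivariance amounts to identities between power series in $T$, which hold on $p\Z_p$ by Lemma \ref{padic}. For joint injectivity, decompose a family by tame characters and apply M\"obius inversion to (\ref{defsh}).

For (3), recall from \cite{eigenvarieties} that $D$ is admissibly covered by affinoids $\mathrm{Sp}\,\mathbf T$. Each is attached to a polynomial factor $Q$ of the Fredholm determinant of $U_p$ over an affinoid $\mathbf 2X$. The reciprocal polynomial $Q^*$ has unit constant term, and $Q^*(U_p)$ is zero on a finite projective summand $P$ of the module of families and invertible on a complement. The algebra $\mathbf T$ is generated over $\OO(X)$ by the Hecke and diamond operators on $P$. In \cite[Section 5]{ramsey} it is shown that the preimage of $\mathrm{Sp}\,\mathbf T$ in $\widetilde D$ over $X$, if nonempty, is an affinoid $\mathrm{Sp}\,\widetilde{\mathbf T}$ of the same kind, attached to data $\widetilde Q$ and $\widetilde P$ with $\widetilde Q$ dividing a power $Q^m$. These preimages cover $\widetilde D$ admissibly.

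Let $h$ be a polynomial in the operators that is zero on $P$, and let $\widetilde h$ be the corresponding polynomial in half-integral weight. We claim that $\widetilde h$ is zero on $\widetilde P$. This may be checked over $\C_p$. For $F\in\widetilde P$, the family $\Sh_tF$ lies in $S_{\mathbf 2X}(2N,r_n/p)$ and is killed by $Q^*(U_p)^m$. It is then in the image of $U_p$, so it lies in $S_{\mathbf 2X}(2N,r_n)$, and therefore in $P$. Since $\widetilde P$ is stable under the diamond operators,
$$\Sh_t(\ip d\widetilde hF)=h\,\Sh_t(\ip dF)=0$$
for all $t$ and $d$. So $\widetilde hF=0$ by (2).

We thus have maps $\mathbf T\to\widetilde{\mathbf T}$. A map into $D$ is determined by the pullbacks of the weight and of the operators, since these determine the preimage of each $\mathrm{Sp}\,\mathbf T$ and generate $\mathbf T$. So our maps glue, and $\Sh$ is unique. Ramsey's map has the same effect on the operators, so it is the reduction of $\Sh$. Finally, $\mathbf T$ surjects onto the factor of $\widetilde{\mathbf T}$ where the diamond operators act through $\chi$.
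\end{proof}

\begin{rema}
The curve $\widetilde D$ is not reduced in general. Let $\ell\nmid 2p$ be prime and $\ell^5\mid N$. Start from a nonzero finite-slope family $F$ of level $4\ell$. After applying a power of $U_{\ell^2}$, we may assume that $F_0=F-V_{\ell^2}U_{\ell^2}F$ is nonzero. Then $V_{\ell^2}F_0$ has finite slope and is killed by $U_{\ell^2}^2$ but not by $U_{\ell^2}$. So $U_{\ell^2}$ is not generically semisimple.
\end{rema}

\section{Optimality of the radius}\label{optimal}

In this section $k$ is a fixed even integer, on which constants may depend. Our test vectors are eigenforms of large slope. Their existence is due to Coleman \cite[Appendix I]{coleman}, and we recall the argument.

\begin{lemm}\label{slopes}
There are normalized overconvergent eigenforms $g\in S_k(4N)$ with $U_2g=0$ and arbitrarily large finite slope.
\end{lemm}
\begin{proof}
By Koike's formula (\cite{koike}, \cite[Appendix I]{coleman}), the trace of $U_p^m$ on overconvergent cusp forms of weight $k$ and tame level one is
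$$-1-\sum_\gamma h_\gamma\frac{\gamma^{k-1}}{\gamma-\bar\gamma}.$$
Here $\gamma\in\Z_p^\times$ runs over the imaginary quadratic integers of norm $p^m$, and $h_\gamma=h_{-\gamma}$ is a positive rational number. Let $K\subset\Q_p$ be an imaginary quadratic field with units $\pm1$, and let $m$ be its class number. Exactly one pair $\pm\gamma$ in the sum lies in $K$. Its contribution is irrational, because $\gamma^{k-1}\neq-\bar\gamma^{k-1}$. The field generated by the traces thus contains all of the infinitely many $K$. So the traces satisfy no linear recurrence, and $U_p$ has infinitely many nonzero eigenvalues. Take eigenforms for these, stabilize them at the odd primes dividing $N$, and delete their coefficients of even index.
\end{proof}

We need some facts about the curve of level $\Gamma_1(16N)\cap\Gamma_0(p)$ \cite[Sections 3 and 4]{buzzard}. Put $v(E,C)=v(E)$ if $C$ is canonical, $v(E,C)=p\rho$ if $E$ has no canonical subgroup, and $v(E,C)=1-v(E)/p$ otherwise. Then $v$ is the valuation of a parameter on each supersingular annulus, the regions $v\leq y$ are connected, and $v(E/C,E[p]/C)=1-v(E,C)$. We have
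$$U_pg(E,C)=\frac1p\sum_{C'\neq C}\pi_{C'}^*\,g(E/C',E[p]/C').$$
It follows that if $g$ is analytic (or meromorphic) on $v\leq\rho+x<p\rho$, with $x\geq0$ rational, then $U_pg$ is so on $v\leq p\rho+x/p$. When $E$ has no canonical subgroup, the $p+1$ equations above can be solved:
\begin{equation}\label{inversion}
\pi_C^*\,g(E/C,E[p]/C)=\sum_{C'}U_pg(E,C')-p\,U_pg(E,C).
\end{equation}
Thus $U_pg$ on $v=p\rho$ determines $g$ on $v=\rho$. This is the observation used in \cite{bc} and \cite{calegari}.

\begin{theo}\label{sharp}
For every $N$ prime to $p$, every even integer $k$ and every $0<r\leq p\rho$, there is an $F\in\widetilde S_k(4N)$ with $\|F\|_r<\infty$ such that $\|\Sh_1F\|_s=\infty$ for all $s>\varphi(r)$.
\end{theo}
\begin{proof}
For $f\in S_k(4N)$ put $Lf=V_2\Sh_1(\theta f)$, so that $Lf=\delta_2\Delta f$ by (\ref{identity}). Let $\Omega$ be the closure of the set of types $(r;s)$ of $L$ in the single weight $k$. It is convex, and contains $(0;0)$ and $(\rho;\rho)$ by Theorem \ref{main}. It suffices to show that $s\leq\varphi(r)$ on $\Omega$. Indeed, for each rational $s>\varphi(r)$, the $f$ with $\|Lf\|_s<\infty$ then form a meagre subset of the Banach space $\{\|f\|_r<\infty\}$, and Baire's theorem provides $F=\theta f$.

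Suppose first that $\Omega$ contains a point with $s>r$. Taking convex combinations with the segment from $(0;0)$ to $(\rho;\rho)$, we find a type $(r';s')$ of $L$ with $r'<\rho/p<s'<\rho$. Let $g$ be as in Lemma \ref{slopes}, and put $g_0=(1-V_pU_p)g$ and $f=V_pg_0$. Then $\|g_0\|_\rho$ and $\|f\|_{\rho/p}$ are finite. We have $\Delta f=g_0\otimes f+f\otimes g_0$, and both forms are supported on odd exponents, so $Lf=2g_0f$. As $Lf$ converges on $v<s'$, the form $f$ is meromorphic there. Hence $g_0=U_pf$ is meromorphic on $v<ps'$, and in particular on $v\leq\rho$. But $U_pg_0=0$, so (\ref{inversion}) forces $g_0=0$, a contradiction. Thus $s\leq r$ on $\Omega$.

It remains to show that $2(s-\rho)\leq r-\rho$ at points of $\Omega$ with $r,s>\rho$. Let $g$ be as in Lemma \ref{slopes}, of slope $h$. Then $\|g\|_0=1$ and $Lg=g^2$. For $\sigma<\rho$, Corollary \ref{eigenbound} and (N3) give
\begin{equation}\label{upper}
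\|g\|_\sigma\ll1,\qquad\|g\|_{p\sigma}=p^h\|U_pg\|_{p\sigma}\ll p^h.
\end{equation}
For a lower bound, take a rational $x>0$ with $\rho+x<p\rho$. We have $|U_pg|\leq p^{-h}$ on $v=0$, and $|U_pg|\ll\|g\|_{\rho+x}$ on $v\leq p\rho+x/p$. Since $p\rho+x/p<1$ and $\|g\|_{\rho+x}\geq1$, the three circles theorem gives $|U_pg|\ll p^{-hx/p}\|g\|_{\rho+x}$ on $v=p\rho$. By (\ref{inversion}) and (N1),
\begin{equation}\label{lower}
1\leq\|g\|_\rho\ll p^{-hx/p}\|g\|_{\rho+x}.
\end{equation}

Now let $h\to\infty$. By (\ref{upper}), the nonnegative convex functions $r\mapsto h^{-1}\log\|g\|_r$ are locally uniformly bounded on $(0,p\rho)$. Along a subsequence they converge to a convex function $\nu$. It vanishes on $(0,\rho]$ by (\ref{upper}), and its right derivative at $\rho$ is finite and at least $1/p$ by (\ref{lower}). Since $\|Lg\|_s=\|g\|_s^2$, we have $2\nu(s)\leq\nu(r)$ at every point of $\Omega$ with $0<r,s<p\rho$. Apply this along the segment from $(\rho;\rho)$ to the given point $(r;s)$. For small $\lambda>0$ we get
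$$2\nu(\rho+\lambda(s-\rho))\leq\nu(\rho+\lambda(r-\rho)).$$
Dividing by $\lambda$ and letting $\lambda\to0$ gives $2(s-\rho)\leq r-\rho$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{akw}
{\scshape B.~Advocaat, I.~Kiming \& G.~Wiese} -- ``A conjecture of Coleman on the Eisenstein family'', preprint.

\bibitem{bky}
{\scshape K.~Bannai, S.~Kobayashi \& S.~Yasuda} -- ``The radius of convergence of the $p$-adic sigma function'', \emph{Math. Z.} \textbf{286} (2017), p.~751--781.

\bibitem{bo}
{\scshape P.~Berthelot \& A.~Ogus} -- ``$F$-isocrystals and de Rham cohomology. I'', \emph{Invent. Math.} \textbf{72} (1983), p.~159--199.

\bibitem{buzzard}
{\scshape K.~Buzzard} -- ``Analytic continuation of overconvergent eigenforms'', \emph{J. Amer. Math. Soc.} \textbf{16} (2003), p.~29--55.

\bibitem{eigenvarieties}
\bysame, ``Eigenvarieties'', in \emph{$L$-functions and Galois representations}, London Math. Soc. Lecture Note Ser., vol. 320, 2007, p.~59--120.

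\bibitem{bc}
{\scshape K.~Buzzard \& F.~Calegari} -- ``The $2$-adic eigencurve is proper'', \emph{Doc. Math.} Extra Vol. (2006), p.~211--232.

\bibitem{calegari}
{\scshape F.~Calegari} -- ``The Coleman--Mazur eigencurve is proper at integral weights'', \emph{Algebra Number Theory} \textbf{2} (2008), p.~209--215.

\bibitem{cipra}
{\scshape B.~A. Cipra} -- ``On the Niwa--Shintani theta-kernel lifting of modular forms'', \emph{Nagoya Math. J.} \textbf{91} (1983), p.~49--117.

\bibitem{cipraselberg}
\bysame, ``On the Shimura lift, apr\`es Selberg'', \emph{J. Number Theory} \textbf{32} (1989), p.~58--64.

\bibitem{cohen}
{\scshape H.~Cohen} -- ``The Shimura lift and Hilbert modular forms'', arXiv:2608.29439.

\bibitem{coleman}
{\scshape R.~Coleman} -- ``$p$-adic Banach spaces and families of modular forms'', \emph{Invent. Math.} \textbf{127} (1997), p.~417--479.

\bibitem{gh}
{\scshape B.~Gross \& M.~Hopkins} -- ``Equivariant vector bundles on the Lubin--Tate moduli space'', in \emph{Topology and representation theory}, Contemp. Math., vol. 158, 1994, p.~23--88.

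\bibitem{hida}
{\scshape H.~Hida} -- ``On $\Lambda$-adic forms of half integral weight for $\mathrm{SL}(2)_{/\Q}$'', in \emph{Number theory (Paris, 1992--1993)}, London Math. Soc. Lecture Note Ser., vol. 215, 1995, p.~139--166.

\bibitem{howe}
{\scshape S.~Howe} -- ``The $p$-adic Jacquet--Langlands correspondence and a question of Serre'', \emph{Compos. Math.} \textbf{158} (2022), p.~245--286.

\bibitem{katz}
{\scshape N.~Katz} -- ``$p$-adic properties of modular schemes and modular forms'', in \emph{Modular functions of one variable III}, Lecture Notes in Math., vol. 350, 1973, p.~69--190.

\bibitem{koike}
{\scshape M.~Koike} -- ``On $p$-adic properties of the Eichler--Selberg trace formula. II'', \emph{Nagoya Math. J.} \textbf{64} (1976), p.~87--96.

\bibitem{niwa}
{\scshape S.~Niwa} -- ``Modular forms of half integral weight and the integral of certain theta-functions'', \emph{Nagoya Math. J.} \textbf{56} (1975), p.~147--161.

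\bibitem{park}
{\scshape J.~Park} -- ``$p$-adic family of half-integral weight modular forms via overconvergent Shintani lifting'', arXiv:math/0607146.

\bibitem{purkait}
{\scshape S.~Purkait} -- ``Hecke operators in half-integral weight'', \emph{J. Th\'eor. Nombres Bordeaux} \textbf{26} (2014), p.~233--251.

\bibitem{hieigencurve}
{\scshape N.~Ramsey} -- ``The half-integral weight eigencurve'', \emph{Algebra Number Theory} \textbf{2} (2008), p.~755--808.

\bibitem{ramsey}
\bysame, ``The overconvergent Shimura lifting'', \emph{Int. Math. Res. Not.} (2009), arXiv:0906.3255.

\bibitem{serre}
{\scshape J.-P. Serre} -- ``Two letters on quaternions and modular forms (mod $p$)'', \emph{Israel J. Math.} \textbf{95} (1996), p.~281--299.

\bibitem{shimura}
{\scshape G.~Shimura} -- ``On modular forms of half integral weight'', \emph{Ann. of Math. (2)} \textbf{97} (1973), p.~440--481.

\end{thebibliography}

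\end{document}
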